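\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{note}{Notation}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\CO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
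\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title{BUNDLES THAT ADMIT A STABLE HIGGS FIELD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rayan determined the vector bundles on $\PP^1$ that admit a stable co-Higgs field. We solve the corresponding problem on curves of every genus, for all vector bundles and all principal bundles with reductive structure group. The Higgs field may take values in any line bundle $L$ with $h^0(L)\geq2$ and $h^0(L^2K^{-1})\geq2$. This covers co-Higgs bundles on $\PP^1$ and ordinary Higgs bundles in genus $g\geq2$. The subbundles preserved by every Higgs field form a single flag, and a (semi)stable Higgs field exists if and only if this flag satisfies the slope inequalities. The general spectral curve is reduced, with one component for each step of the flag. Neither bound on $L$ can be lowered to $1$.
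\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth connected projective curve of genus $g$ over $\CC$, with canonical bundle $K$, and let $L$ be a line bundle on $X$. A \emph{Higgs field} on a vector bundle $E$ is a map $\phi:E\to E\otimes L$. The choice $L=K$ gives Hitchin's Higgs bundles, and $L=K^{-1}$ gives co-Higgs bundles. A pair $(E,\phi)$ can be stable although $E$ is not, and one would like to know which bundles $E$ occur in stable pairs.

For co-Higgs bundles on $\PP^1$ the answer is due to Rayan \cite[Theorem 6.1]{R1}. The bundle $\bigoplus\CO(m_i)$, with $m_1\geq\cdots\geq m_r$, has a semistable Higgs field exactly when all the gaps $m_i-m_{i+1}$ are at most $2$, and then a general Higgs field has no invariant proper subbundle. Biswas, Garc\'ia-Prada, Hurtubise and Rayan extended the criterion to principal bundles on $\PP^1$ \cite{BGHR}. The version for $L=\CO(t)$ is \cite[Proposition 2.1]{R2}, and Larson and Vemulapalli showed that each admissible splitting type occurs on a general spectral curve \cite{LV}. All of this work rests on the splitting of bundles on $\PP^1$. For $g\geq2$ and $L=K$, Hitchin settled the case of rank $2$ \cite[Propositions 3.3 and 3.4]{Hi}. Nollau has recently produced smooth spectral curves for stable bundles of rank $2$ on nonhyperelliptic curves \cite{No}. We know of no earlier criterion for bundles of higher rank on curves of genus $g\geq2$.

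This paper gives a criterion in every genus and rank, and for every reductive structure group, under the hypothesis
\begin{equation}\tag{$\ast$}\label{hyp}
h^0(L)\geq2\qquad\text{and}\qquad h^0(L^2K^{-1})\geq2.
\end{equation}
The hypothesis holds on $\PP^1$ when $\deg L\geq1$ and on an elliptic curve when $\deg L\geq2$. For $g\geq2$ it holds when $L=K$, and also whenever $\deg L\geq(3g-1)/2$.

Call a subbundle of $E$ \emph{persistent} if every Higgs field preserves it. A persistent subbundle of large slope is an evident obstruction to stability. Our main result, Theorem \ref{main}, says that there is no other obstruction: \emph{$E$ admits a stable (semistable) Higgs field if and only if every proper nonzero persistent subbundle has slope less than (at most) that of $E$.} The persistent subbundles form one flag, so there are at most $r-1$ inequalities to check in rank $r$, and these subbundles can be recognized from their extension classes. A general Higgs field has no invariant proper subbundle in any graded piece of the flag.

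When $L=K(D)$ with $D>0$, the criterion becomes $\Hom(F,(E/F)\otimes L)\neq0$ for each proper nonzero step $F$ of the Harder--Narasimhan filtration. On $\PP^1$ this is Rayan's gap condition. For $L=K$, the theorems of Hitchin and Rayan suggest that a bundle with a stable Higgs field should also have one with an integral spectral curve. We show that this is true in ranks $r\leq g$ and false in every rank $r>g$. We end with examples showing that the main theorem fails if either $2$ in \eqref{hyp} is replaced by $1$.

The proof starts from the observation that the values of all Higgs fields at a general point of $X$ form a coisotropic subspace of the Lie algebra. Such subspaces are studied in \S\ref{SecCoiso}, and the results are carried over to the curve in \S\S\ref{SecRes}--\ref{SecMain}.

\begin{note}
We write $M=KL^{-1}$, and we omit $X$ from cohomology groups. ``General'' means belonging to a suitable dense Zariski open set. Hypothesis \eqref{hyp} is in force except in \S\ref{SecSmall}.
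\end{note}

\section{Stability and persistent reductions}

Let $G$ be a connected complex reductive group and $E$ a principal $G$-bundle on $X$, with adjoint bundle $\fg_E$. The space of Higgs fields is
\[V=H^0(\fg_E\otimes L).\]
By a \emph{reduction} we mean a reduction $E_P$ of $E$ to a parabolic subgroup $P$, allowing $P=G$. We write $\fp$ for the Lie algebra of $P$, $\fn$ for its nilradical and $\fl=\fp/\fn$. The associated bundles are $\fp_E$, $\fn_E$ and $\fl_E$. Reductions are identified with the subbundles $\fp_E\subseteq\fg_E$ and ordered by inclusion. A reduction is \emph{$\phi$-invariant} if $\phi\in H^0(\fp_E\otimes L)$. A character of $P$ is \emph{dominant} if it is trivial on the connected centre of $G$ and dominant for a Borel subgroup of $P$. We use the standard extension to pairs of Ramanathan's stability condition \cite{Ra}.

\begin{definition}
The pair $(E,\phi)$ is \emph{stable} if
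\begin{equation}\label{stab}
\deg E_P(\chi)<0
\end{equation}
for every $\phi$-invariant reduction $E_P$ and every nontrivial dominant character $\chi$ of $P$. It is \emph{semistable} if the same holds with $\leq$. A reduction is \emph{persistent} if it is $\phi$-invariant for all $\phi\in V$.
\end{definition}

For $G=\mathrm{GL}_r$ a reduction is a flag of subbundles. Condition \eqref{stab} then says that $\mu(F)<\mu(E)$ for each proper nonzero invariant subbundle $F$, where $\mu=\deg/\rk$.

Nothing changes when $G$ is divided by its centre, so in proofs about principal bundles we take $G$ semisimple. We write $\ip{\cdot}{\cdot}$ for the Killing form; thus $\fp^\perp=\fn$. Let $T$ be a maximal torus, with Lie algebra $\ft$ and Weyl group $W$. Using the Killing form we regard roots and characters as elements of $\ft$. The form is positive definite on the real span $\ft_\RR$ of the roots. For $\theta\in\ft_\RR$, we let $P_\theta\supseteq T$ be the parabolic subgroup whose roots are the $\alpha$ with $\alpha(\theta)\geq0$.

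\section{Coisotropic subspaces}\label{SecCoiso}

The members of a linear space of matrices can have invariant subspaces that vary rationally, without having one in common. The kernels of skew-symmetric $3\times3$ matrices are an example. We show that this does not happen for coisotropic spaces.

Throughout this section $U\subseteq\fg$ is a linear subspace that is \emph{coisotropic}, meaning that $S:=U^\perp$ lies in $U$. Then $S$ is isotropic, so it contains no conjugate of a nonzero element of $\ft_\RR$. The first proof uses the fixed point method of \cite{DKK}.

\begin{lemma}\label{regular}
The space $U$ contains a regular semisimple element.
\end{lemma}

\begin{proof}
The counterexamples of a given dimension form a closed $G$-stable subset of a Grassmannian. If this set is nonempty, Borel's fixed point theorem gives a $T$-stable counterexample $U$. Then $U$ is the sum of $U\cap\ft$ and some root spaces. As $U\cap\ft$ has no regular element, it is orthogonal to a root $\alpha$. Hence $\alpha\in S$, which is impossible.
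\end{proof}

A \emph{frame} is a pair $y=(u,\gamma T)$, where $u\in U$ is regular semisimple, $\gamma\in G$, and $\lambda:=\Ad_\gamma^{-1}u$ lies in $\ft$. The frames form an \'etale $W$-torsor over a dense open subset of $U$. Fix a connected component $Y$, which is an irreducible variety, and let $\Gamma\subseteq W$ be its stabilizer. A subscript $y$ denotes transport by $\Ad_\gamma$. Thus we have $\theta_y$ for $\theta\in\ft$, the Cartan subalgebra $\ft_y$, and the root spaces $\fg_{\alpha,y}$.

Move $u$ in a direction $v\in U$, and write $v=v_0+\sum v_\alpha$ in the root decomposition at $y$. Differentiating $u=\Ad_\gamma\lambda$ shows that the velocity $\dot\gamma\gamma^{-1}$ of the frame is, modulo $\ft_y$,
\begin{equation}\label{velocity}
\xi=-\sum_\alpha\frac{v_\alpha}{\alpha(\lambda)}.
\end{equation}
For $\theta\in\ft$ we obtain
\begin{equation}\label{deriv}
\partial_v\ip{\theta}{\lambda}=\ip{\theta_y}{v},\qquad
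\partial_v\theta_y=R_\theta v:=\sum_\alpha\frac{\alpha(\theta)}{\alpha(\lambda)}\,v_\alpha .
\end{equation}
The last formula defines an operator $R_\theta$ on $\fg$, depending on $y$. For a subspace $A\subseteq U$, let $\Psi(A)$ be the set of roots $\alpha$ such that $\fg_{\alpha,y}\subseteq A$ for all $y\in Y$.

\begin{lemma}\label{roots}
\textup{(i)} For any subspace $A\subseteq U$, the set $\Psi(A)$ is a closed set of roots, and $A$ contains the Lie algebra generated by the $\fg_{\alpha,y}$ with $\alpha\in\Psi(A)$.

\textup{(ii)} Let $\theta\in\ft_\RR$, and suppose that $R_\theta U\subseteq U$ at every point of $Y$. If $\alpha(\theta)\neq0$, then either one of $\pm\alpha$ lies in $\Psi(S)$, or both lie in $\Psi(U)$.
\end{lemma}

\begin{proof}
(i) Let $\alpha,\beta\in\Psi(A)$. Differentiate the inclusion $\fg_{\alpha,y}\subseteq A$ in a direction $v\in\fg_{\beta,y}\subseteq U$. By \eqref{velocity} we get $[\fg_{\beta,y},\fg_{\alpha,y}]\subseteq A$. Both assertions follow.

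(ii) The operator $R_\theta$ acts on the plane $\Pi_y=\fg_{\alpha,y}\oplus\fg_{-\alpha,y}$ by the nonzero scalar $\alpha(\theta)/\alpha(\lambda)$. For general $y$ this plane is a full eigenspace. Otherwise $\alpha(\theta)/\alpha(\lambda)=\beta(\theta)/\beta(\lambda)$ identically on $Y$ for some root $\beta\neq\pm\alpha$. The nonzero vector $\kappa=\alpha(\theta)\beta-\beta(\theta)\alpha\in\ft_\RR$ would then satisfy $\ip{\kappa}{\lambda}\equiv0$. By \eqref{deriv} we would have $\kappa_y\in S$, which is impossible.

The operator $R_\theta$ is diagonalizable, with mutually orthogonal eigenspaces, and it preserves $U$. So for general $y$, the space $S\cap\Pi_y$ is the orthogonal complement of $U\cap\Pi_y$ in $\Pi_y$. Being isotropic, it is $\fg_{\alpha,y}$, $\fg_{-\alpha,y}$ or $0$. Thus one of the closed conditions
\[\fg_{\alpha,y}\subseteq S,\qquad\fg_{-\alpha,y}\subseteq S,\qquad\Pi_y\subseteq U\]
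holds at each general $y$. Since $Y$ is irreducible, one of them holds on all of $Y$.
\end{proof}

\begin{proposition}\label{hull}
There is a smallest parabolic subalgebra $\fp(U)$ containing $U$. For every $y\in Y$ its nilradical is $\bigoplus_{\alpha\in\Psi(S)}\fg_{\alpha,y}$, and $(\ft^\Gamma)_y$ is the centre of its Levi subalgebra containing $\ft_y$.
\end{proposition}

\begin{proof}
Put $\Psi=\Psi(S)$, and let $\theta\in\ft_\RR^\Gamma$. The function $\ip{\theta}{\lambda}$ descends to an open subset of $U$. It is integral over $\CC[U]$, so it is a polynomial. It grows at most linearly, so it has degree at most one. By \eqref{deriv}, $\ip{\theta_y}{v}$ is independent of $y$ for each $v\in U$. In other words, $\theta_y$ is constant modulo $S$. Differentiating again gives
\[R_\theta U\subseteq S\subseteq U.\]
Suppose that $\alpha(\theta)\neq0$. If both of $\pm\alpha$ were in $\Psi(U)$, then $S$ would contain the nondegenerate plane $R_\theta\Pi_y=\Pi_y$. By Lemma \ref{roots}(ii), we conclude that every root not vanishing on $\ft^\Gamma$ lies in $\Psi\cup-\Psi$.

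The set $\Psi$ is closed by Lemma \ref{roots}(i), and $\Psi\cap-\Psi=\emptyset$ because $S$ is isotropic. Such a set lies in a system of positive roots \cite[VI, \S1.7, Proposition 22]{Bo}. So the open convex cone in $\ft_\RR$ on which all members of $\Psi$ are positive is nonempty. It is $\Gamma$-stable, and by averaging it meets $\ft_\RR^\Gamma$. Choose $\theta_0$ in this intersection so that the only roots vanishing at $\theta_0$ are those vanishing on $\ft^\Gamma$. Then
\[\Psi=\{\alpha:\alpha(\theta_0)>0\}.\]
The group $\Gamma$ fixes $\theta_0$, so it lies in the group generated by the reflections fixing $\theta_0$. Hence $\ft^\Gamma$ is exactly the common kernel of the roots vanishing at $\theta_0$. This is the centre of the Levi subalgebra of $P_{\theta_0}$.

Put $\fn_y=\bigoplus_{\alpha\in\Psi}\fg_{\alpha,y}\subseteq S$. Then $\fn_y^\perp$ is a parabolic subalgebra containing $U$. Let $\fq$ be any parabolic subalgebra containing $U$. Since $\fq$ contains the regular semisimple element $u$, it contains $\ft_y$. So $\fq^\perp$ is a sum of root spaces $\fg_{\alpha,y}$ lying in $S$. For general $y$, and therefore for all $y$, this gives $\fq^\perp\subseteq\fn_y$. Thus $\fq\supseteq\fn_y^\perp$, and $\fp(U)=\fn_y^\perp$.
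\end{proof}

\section{Residues}\label{SecRes}

We return to the bundle $E$. For $x\in X$, let $U_x\subseteq\fg_{E,x}$ be the space of values $\psi(x)$ of all $\psi\in V$, and put $S_x=U_x^\perp$. Values and residues are taken in arbitrary local trivializations of $L$ and $K$. The duality used in the next proof is standard; for rank $2$ see \cite[\S3]{No}.

\begin{lemma}\label{residue}
Let $X^\circ\subseteq X$ be a dense open set, let $x$ be a general point, and let $n\in S_x$. Then $n$ is the residue of a section $s\in H^0(\fg_E\otimes M(x))$. Moreover, there is a nonzero $\sigma\in H^0(L^2K^{-1})$ such that $\sigma s$ is a Higgs field that takes the value $n$ at $x$ and vanishes at some point of $X^\circ$. In particular, $U_x$ is coisotropic.
\end{lemma}

\begin{proof}
The obstruction to finding $s$ lies in $H^1(\fg_E\otimes M)$. Serre duality identifies this space with $V^*$, and the obstruction with the functional $\psi\mapsto\ip{n}{\psi(x)}$. This functional is zero, so $s$ exists.

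Choose a pencil in $|L^2K^{-1}|$ whose moving part has degree at least $2$. Any pencil will do if $g\geq1$. If $g=0$, then $\deg L^2K^{-1}\geq4$, and we take a pencil without base points. For general $x$, the member $\sigma$ through $x$ has a simple zero at $x$ and another zero in $X^\circ$. Since $M\otimes L^2K^{-1}=L$, a suitable scalar multiple of $\sigma$ has the required properties.
\end{proof}

\begin{proposition}\label{smallest}
The bundle $E$ has a smallest persistent reduction $E_P$. For general $x$ we have $\fp_{E,x}=\fp(U_x)$, and
\begin{equation}\label{sandwich}
\fn_{E,x}\subseteq S_x\subseteq U_x\subseteq\fp_{E,x}.
\end{equation}
\end{proposition}

\begin{proof}
Over a dense open set $X'$, the spaces $U_x$ are coisotropic and form a subbundle. For each standard parabolic subgroup $P$, the parabolic subalgebras of type $P$ that contain $U_x$ form a closed subset of $(E/P)|_{X'}$ as $x$ varies. After shrinking $X'$, each of these subsets is empty or maps onto $X'$. Choose $P$ of least dimension for which the subset is nonempty. By Proposition \ref{hull}, its fibre over $x$ is the single point $\fp(U_x)$. So it is the image of a section, and the section extends over $X$. This reduction is persistent. It lies in any other persistent reduction over $X'$, hence everywhere. Finally, \eqref{sandwich} follows by taking orthogonal complements.
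\end{proof}

Persistence can be tested on the $P$-bundle alone.

\begin{proposition}\label{test}
A reduction $E_P$ is persistent if and only if the connecting map
\[H^0(\fl_E\otimes M)\longrightarrow H^1(\fn_E\otimes M)\]
of the sequence $0\to\fn_E\to\fp_E\to\fl_E\to0$, twisted by $M$, is surjective.
\end{proposition}

\begin{proof}
Persistence means that $V\to H^0((\fg_E/\fp_E)\otimes L)$ is zero. Dually, it means that $H^1(\fn_E\otimes M)\to H^1(\fg_E\otimes M)$ is zero. The condition in the statement says that $H^1(\fn_E\otimes M)\to H^1(\fp_E\otimes M)$ is zero, so it implies persistence.

Conversely, let $E_P$ be persistent, let $x$ be general, and let $n\in\fn_{E,x}\subseteq S_x$. Take $s$ and $\sigma$ as in Lemma \ref{residue}. The Higgs field $\sigma s$ takes values in $\fp_E$, so $s\in H^0(\fp_E\otimes M(x))$. Thus the class in $H^1(\fn_E\otimes M)$ of the simple pole at $x$ with residue $n$ maps to zero in $H^1(\fp_E\otimes M)$. These classes span $H^1(\fn_E\otimes M)$, because a section of $\fn_E^*\otimes L$ that vanishes at all general points is zero.
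\end{proof}

We also need to know that many Higgs fields on the Levi bundle come from $E$.

\begin{lemma}\label{count}
Let $E_P$ be persistent, let $\fm$ be a simple ideal of $\fl$, and let $V_\fm$ be the image of $V$ in $H^0(\fm_E\otimes L)$. Then
\[\dim V_\fm\geq(\deg L-g+1)\dim\fm,\]
and the inequality is strict if $H^0(\fm_E\otimes M)\neq0$.
\end{lemma}

\begin{proof}
The dual of the sequence in Proposition \ref{test} is
\[0\to\fl_E\to\fg_E/\fn_E\to\fg_E/\fp_E\to0.\]
Let $\delta_M$ and $\delta_L$ be its connecting maps after twisting by $M$ and by $L$. By Proposition \ref{test} and Serre duality, $\delta_L$ is injective. Also by duality, the image of $\delta_M$ in $H^1(\fl_E\otimes M)$ is the annihilator of the image of $V=H^0(\fp_E\otimes L)$ in $H^0(\fl_E\otimes L)$. For nonzero $\sigma\in H^0(L^2K^{-1})$, we have $\sigma\delta_M(t)=\delta_L(\sigma t)$, and this vanishes only for $t=0$. So multiplication by $\sigma$ is injective on the image of $\delta_M$.

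Let $A\subseteq H^1(\fm_E\otimes M)$ be the annihilator of $V_\fm$. Since $\fm_E$ is an orthogonal direct summand of $\fl_E$, the space $A$ lies in the image of $\delta_M$. Hence every nonzero $\sigma$ embeds $A$ in $H^1(\fm_E\otimes L)$. If these two spaces had the same positive dimension, the determinant of the embedding would be a nonconstant homogeneous polynomial in $\sigma$ without nontrivial zeros. This is impossible, since $h^0(L^2K^{-1})\geq2$. So
\[\dim A\leq h^1(\fm_E\otimes L)=h^0(\fm_E\otimes M),\]
with strict inequality unless the right side is zero. Now apply Riemann--Roch to $\dim V_\fm=h^0(\fm_E\otimes L)-\dim A$.
\end{proof}

\section{Invariant reductions of a general Higgs field}\label{SecGen}

In this section and the next, $E_P$ is the smallest persistent reduction. We take $T\subseteq P$. Let $H$ be the Levi subgroup of $P$ containing $T$, with Weyl group $W_H$. We identify $\fl$ with the Lie algebra of $H$, and write $\fa\subseteq\ft$ for its centre.

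Choose a dense open set $X^\circ\subseteq X$ on which $L$ is trivial and the conclusions of Proposition \ref{smallest} hold. Let $\Omega\subseteq V\times X^\circ$ be the set of $(\phi,x)$ for which $\phi(x)$ is regular semisimple. By Lemma \ref{regular}, it meets $V\times\{x\}$ for every $x\in X^\circ$. A point $\gamma$ in the fibre of $E_P$ over $x$ identifies $\fg$ with $\fg_{E,x}$. The triples
\[z=(\phi,x,\gamma T),\qquad(\phi,x)\in\Omega,\qquad\lambda:=\gamma^{-1}\phi(x)\in\ft,\]
form a $W_H$-torsor over $\Omega$. Fix a connected component $Z$, with stabilizer $\Gamma_Z\subseteq W_H$. A subscript $z$ denotes transport by $\gamma$.

Each component of the fibre of $Z$ over $x\in X^\circ$ is the pullback, along the linear surjection $V\to U_x$, of a component $Y$ of the space of frames of $U_x$. For this $Y$, Proposition \ref{hull} says that
\begin{equation}\label{fibre}
\ft^\Gamma=\fa,\qquad\text{and $\Psi(S_x)$ is the set of roots of $\fn$.}
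\end{equation}

Let $P'\supseteq H$ be a parabolic subgroup. The coset $\gamma P'$ depends only on $(\phi,x)$, so it defines a map $\Omega\to E/P'$. This map extends over the complement of a subset of codimension at least two in $V\times X$, and such a subset does not dominate $V$. We obtain an algebraic family of reductions $E_{P'}(\phi)$, for $\phi$ in a dense open subset of $V$. The reduction $E_{P'}(\phi)$ is $\phi$-invariant, and $E_P(\phi)=E_P$.

\begin{proposition}\label{general}
For general $\phi$, every $\phi$-invariant reduction is one of the $E_{P'}(\phi)$ with $P'\supseteq H$.
\end{proposition}

\begin{proof}
Equation \eqref{fibre} describes the monodromy when $x$ is fixed and $\phi$ moves. We need the monodromy when $\phi$ is fixed and $x$ moves.

Let $V'$ be the normalization of $V$ in the algebraic closure of $\CC(V)$ in $\CC(Z)$. Then $V'\to V$ is a finite Galois cover with group $\Gamma_Z/\Delta$, for some normal subgroup $\Delta$. The quotient $Z/\Delta$ is the preimage of $\Omega$ in $V'\times X^\circ$, since both are normal and finite over $\Omega$ with the same function field. The general fibre of $Z\to V'$ is irreducible. So for general $\phi$, each component of the fibre of $Z$ over $\phi$ has stabilizer $\Delta$.

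At a point $z$ of such a component, a $\phi$-invariant reduction gives a parabolic subalgebra containing $\ft_z$. The sum $\theta\in\ft_\RR$ of the roots of its nilradical is constant on the component, and hence is fixed by $\Delta$. The reduction is then $\gamma P_\theta$. It therefore suffices to prove that $\ft^\Delta=\fa$.

Suppose instead that $\Delta$ fixes a nonzero $\theta\in\ft_\RR$ orthogonal to $\fa$. Choose a simple ideal $\fm$ of $\fl$ in which $\theta$ has a nonzero component. We reach a contradiction in four steps.

\emph{Step 1. If $\psi\in V$ vanishes at a point $x'\in X^\circ$, then $\ip{\theta_z}{\psi(x)}=0$ for all $z=(\phi,x,\gamma T)\in Z$.}

The function $\ip{\theta}{\lambda}$ descends to $Z/\Delta$. It is integral over the functions on $V\times X^\circ$, so it extends to a regular function $f$ on the normal variety $V'\times X^\circ$. Assume first that $\phi(x')$ is regular semisimple. Then $(\phi+t\psi,x')\in\Omega$ for all $t\in\CC$, so $V'\to V$ is \'etale over the whole line $\phi+\CC\psi$. Lift this line to $V'$, starting at the image of $z$. Along the lift, with $x$ fixed, $f$ is a polynomial in $t$.

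For large $t$ we have $f=\ip{\theta}{\lambda_t}$, where $\lambda_t\in\ft$ is conjugate to $\phi(x)+t\psi(x)$. As $t\to\infty$, the vector $\lambda_t/t$ approaches the finite set of $\nu\in\ft$ conjugate to the semisimple part of $\psi(x)$. So the polynomial has degree at most one, and its slope is one of the finitely many numbers $\ip{\theta}{\nu}$. By \eqref{deriv}, the slope is $\ip{\theta_z}{\psi(x)}$.

It follows that $z\mapsto\ip{\theta_z}{\psi(x)}$ is constant on each component of the fibre of $Z$ over $x$. Average this function over an orbit of the group $\Gamma$ of that component. By \eqref{fibre}, the average of $\theta$ lies in $\fa\cap\fa^\perp=0$. So the constant is zero.

\emph{Step 2. For general $x$, evaluation maps $V_\fm$ onto $\fm_{E,x}$.}

By Lemma \ref{residue}, every element of $S_x$ is the value of a Higgs field to which Step 1 applies. So $\theta_y\in S_x^\perp=U_x$ for all $y\in Y$. Differentiating gives $R_\theta U_x\subseteq U_x$. By \eqref{fibre}, no root of $\fm$ lies in $\pm\Psi(S_x)$. Lemma \ref{roots}(ii) then shows that every root $\alpha$ of $\fm$ with $\alpha(\theta)\neq0$ lies in $\Psi(U_x)$. These root spaces generate a nonzero subalgebra of $\fm$ that is normalized by the centralizer of $\theta$ in $\fm$. This subalgebra is an ideal, so it is $\fm$. By Lemma \ref{roots}(i) we have $\fm_y\subseteq U_x$, which proves the claim.

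\emph{Step 3. There is a nonzero $\omega\in H^0(L)$ such that $q(\psi)\in\CC\omega^k$ for all $\psi\in V_\fm$ and all homogeneous invariant polynomials $q$ of degree $k$ on $\fm$.}

Let $\ft_\fm=\ft\cap\fm$, and let $W_\fm$ be the Weyl group of $\fm$. The space of frames of $\fm$ itself is irreducible, so Step 2 shows that $\Gamma_Z$ maps onto $W_\fm$. The space $\ft_\fm^\Delta$ contains the component of $\theta$, and it is $\Gamma_Z$-stable. Since $W_\fm$ acts irreducibly, $\Delta$ fixes all of $\ft_\fm$. Thus the $\ft_\fm$-component of $\lambda$ descends to $Z/\Delta$. By integrality it defines a morphism
\[\lambda_\fm:V'\to\ft_\fm\otimes H^0(L).\]

Let $X^1\subseteq X^\circ$ be a dense open set on which Step 2 holds. The discriminant of $\fm$ is square-free, because it is square-free on $\ft_\fm/W_\fm$ and the adjoint quotient is smooth outside a subset of codimension three \cite{Ko}. Evaluation $V\times X^1\to\fm_E$ is smooth, so the discriminant cuts out a reduced divisor on $V\times X^1$. On $V'\times X^1$ it becomes, up to sign, the square of $\prod_{\alpha>0}\alpha(\lambda_\fm)$. Therefore this divisor is empty over the open set of $V$ where $V'\to V$ is \'etale.

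Fix a root $\alpha$ of $\fm$. At a general point of $V'$, the section $\alpha(\lambda_\fm)\in H^0(L)$ has all its zeros in the finite set $X\setminus X^1$. There are only finitely many such sections up to scale, and $V'$ is irreducible. So $\alpha(\lambda_\fm)$ takes its values in one line $\CC\omega$. Using the action of $\Gamma_Z$ on $V'$, we see that the same line serves for every root in $W_\fm\alpha$. These roots span $\ft_\fm$. So $\lambda_\fm$ takes values in $\ft_\fm\otimes\omega$, and the claim follows.

\emph{Step 4. The contradiction.}

By Step 3, $\ip{\psi}{\psi'}\in\CC\omega^2$ for all $\psi,\psi'\in V_\fm$. Take $x\in X^1$ with $\omega(x)\neq0$. If $\psi(x)=0$, then $\psi$ is orthogonal to $V_\fm$ everywhere, and so $\psi=0$ by Step 2. Hence $\dim V_\fm=\dim\fm$.

Lemma \ref{count} now gives $\deg L\leq g$, and in particular $g\geq1$. The line bundle $L^2K^{-1}$ has two independent sections, so its degree $2(\deg L-g+1)$ is at least $2$. Thus $\deg L=g$, equality holds in Lemma \ref{count}, and
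\begin{equation}\label{vanish}
H^0(\fm_E\otimes M)=0.
\end{equation}
By Riemann--Roch, $h^0(M)=h^0(L)-1\geq1$. Addition of divisors $|L^2K^{-1}|\times|M|\to|L|$ is a finite map whose source has dimension at least $\dim|L|$, so it is onto. Therefore $\omega$ is divisible by some nonzero $\sigma\in H^0(L^2K^{-1})$. Let $p+p'$ be the divisor of $\sigma$, where possibly $p=p'$.

A linear space of nilpotent elements of $\fm$ has dimension at most $b$, the number of positive roots \cite{MR,DKK}. Since $\omega(p)=0$, Step 3 shows that the values of $V_\fm$ at $p$ are nilpotent. So vanishing at $p$ imposes at most $b$ conditions on $V_\fm$. Regard the elements that vanish at $p$ as sections of $\fm_E\otimes L(-p)$. As a section of $L(-p)$, $\omega$ vanishes at $p'$, so their values at $p'$ are again nilpotent. Vanishing on $p+p'$ thus imposes at most $2b$ conditions, and $2b<\dim\fm=\dim V_\fm$. So some nonzero $\psi\in V_\fm$ is divisible by $\sigma$. The section $\psi/\sigma$ contradicts \eqref{vanish}.
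\end{proof}

\section{Stable Higgs fields}\label{SecMain}

When $P\neq G$, a general Higgs field has invariant reductions that move with it. It remains to show that they impose no further condition.

\begin{theorem}\label{main}
Suppose that $h^0(L)\geq2$ and $h^0(L^2K^{-1})\geq2$. Let $E$ be a principal bundle on $X$ with connected reductive structure group $G$. Then $E$ has a smallest persistent reduction $E_P$, and the following hold.
\begin{enumerate}
\item[(a)] The bundle $E$ admits a stable Higgs field if and only if $\deg E_P(\chi)<0$ for every nontrivial dominant character $\chi$ of $P$. It admits a semistable Higgs field if and only if $\deg E_P(\chi)\leq0$ for all such $\chi$. In each case a general Higgs field has the property in question.
\item[(b)] A general Higgs field is generically regular semisimple, and has no invariant reduction strictly contained in $E_P$. In particular, it has no proper invariant reduction if and only if $P=G$.
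\end{enumerate}
\end{theorem}

For (a) we maximize a normalized degree, as in the work of Kempf \cite{Ke} and Behrend \cite{Be}. The family of degree functions below, attached to a generically regular semisimple Higgs field, also appears in \cite{CL}.

\begin{proof}
The existence of $E_P$ is Proposition \ref{smallest}. Part (b) follows from Lemma \ref{regular} and Proposition \ref{general}, since the only parabolic subgroup between $H$ and $P$ is $P$. The \emph{only if} direction of (a) holds because $E_P$ is invariant under every Higgs field.

For the converse, fix a general $\phi$. If $P=G$, then $\phi$ is stable by (b), so assume that $\fa\neq0$. For each parabolic subgroup $P'$ with Levi subgroup $H$, the function $\chi\mapsto\deg E_{P'}(\phi)(\chi)$ extends to a linear form $d_{P'}$ on $\fa_\RR$. The closed cones
\[C_{P'}=\{\theta\in\fa_\RR:P_\theta\supseteq P'\}\]
cover $\fa_\RR$, and $C_{P'}$ is generated by the dominant characters of $P'$. Define $d(\theta)=d_{P'}(\theta)$ for $\theta\in C_{P'}$. The definitions agree on overlaps, because a multiple of a rational $\theta$ is a character of $P_\theta$. So $d$ is continuous and positively homogeneous.

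Let $c$ be the maximum of $d$ on the unit sphere, attained at $\theta$. By Proposition \ref{general}, $\phi$ is stable if $c<0$ and semistable if $c\leq0$. It is therefore enough to prove the following claim: \emph{if $c\geq0$, then $\theta\in C_P$.}

Suppose that $c\geq0$ and $\theta\notin C_P$. Then the set $\Sigma$ of roots $\alpha$ of $\fn$ with $\alpha(\theta)<0$ is nonempty. Its sum $\rho$ is $W_H$-invariant, so $\rho\in\fa_\RR$, and $\ip{\theta}{\rho}<0$. Let $\fq_E\subset\fg_E$ be the adjoint bundle of $E_{P_\theta}(\phi)$, and let
\[N\subseteq\fg_E/\fq_E\]
be the saturation of the image of $\fp_E$. At a general point $x$, the fibre of $N$ is the image of $\bigoplus_{\alpha\in\Sigma}\fg_{\alpha,z}$. We estimate $\deg N$ in two ways.

\emph{The degree of $N$ is positive.} The derivative of the family $E_{P_\theta}(\phi)$ in a direction $\psi\in V$ is a global section of $\fg_E/\fq_E$. By \eqref{velocity}, its value at a general point $x$ is
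\[-\sum_{\alpha(\theta)<0}\frac{\psi(x)_\alpha}{\alpha(\lambda)}.\]
By \eqref{sandwich}, these sections lie in $N$ and generate it at $x$. Thus $\deg N\geq0$, with equality only if $N$ is trivial.

Now take a nonzero $n\in\fg_{\alpha,z}$ with $\alpha\in\Sigma$. Then $n\in S_x$. The section $s$ of Lemma \ref{residue} takes values in $\fp_E$, since $\sigma s$ does. Its image is a section of $N\otimes M(x)$ with a pole at $x$. If $N$ were trivial, we would have $h^0(M(x))>h^0(M)$. By Riemann--Roch, the general point $x$ would then be a base point of $L$, which is false. So $\deg N>0$.

\emph{The degree of $N$ is not positive.} Let $P'\subseteq P_\theta$ be the parabolic subgroup whose roots are the $\beta$ with $\beta(\theta)>0$, together with the roots $\beta$ of $P$ with $\beta(\theta)=0$. Its Levi subgroup is $H$. Filter $\fg/\mathrm{Lie}(P_\theta)$ by the eigenvalues of $\theta$. This filtration is $P_\theta$-stable, and the unipotent radical of $P_\theta$ acts trivially on the graded pieces. In the piece with eigenvalue $a<0$, the subspace
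\[N_a=\bigoplus_{\alpha\in\Sigma,\ \alpha(\theta)=a}\fg_\alpha\]
is therefore a $P'$-submodule. The graded pieces of the induced filtration of $N$ are subsheaves of full rank in the bundles associated with $E_{P'}(\phi)$ and the $N_a$. Hence
\begin{equation}\label{upper}
\deg N\leq d_{P'}(\rho).
\end{equation}

If $\beta$ is a root of $P$ with $\beta(\theta)=0$, then $\fg_\beta$ preserves $\bigoplus_{\alpha\in\Sigma}\fg_\alpha$. So it kills the top exterior power of this space, which has weight $\rho$. By the representation theory of $\mathfrak{sl}_2$, we have $\ip{\beta}{\rho}\geq0$. Consequently $\theta+\varepsilon\rho\in C_{P'}$ for small $\varepsilon>0$. Since $c\geq0$ and $\ip{\theta}{\rho}<0$, we obtain
\[c+\varepsilon\,d_{P'}(\rho)=d(\theta+\varepsilon\rho)\leq c\,\|\theta+\varepsilon\rho\|\leq c\]
for small $\varepsilon>0$. By \eqref{upper}, $\deg N\leq0$. This contradiction proves the claim.
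\end{proof}

For vector bundles, Theorem \ref{main} and Proposition \ref{test} take the following form. Recall that a Higgs field has no proper nonzero invariant subbundle exactly when its characteristic polynomial is irreducible over $\CC(X)$, that is, when its spectral curve is integral.

\begin{corollary}\label{vb}
The persistent subbundles of a vector bundle $E$ form a flag $0=E_0\subsetneq E_1\subsetneq\cdots\subsetneq E_m=E$.
\begin{enumerate}
\item[(a)] The bundle $E$ admits a stable (respectively, semistable) Higgs field if and only if $\mu(E_i)<\mu(E)$ (respectively, $\leq$) for $0<i<m$.
\item[(b)] The spectral curve of a general Higgs field is reduced. It has exactly $m$ components, namely the spectral curves of the quotients $E_i/E_{i-1}$.
\item[(c)] A subbundle $F$, with quotient $Q$ and extension class $e\in\Ext^1(Q,F)$, is persistent if and only if the map
\begin{align*}
\Hom(F,F\otimes M)\oplus\Hom(Q,Q\otimes M)&\longrightarrow\Ext^1(Q,F\otimes M),\\
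(u,v)&\longmapsto ue-ev,
\end{align*}
is surjective.
\end{enumerate}
\end{corollary}

\section{Twists of large degree}

Above degree $2g-2$, the three conditions in Rayan's theorem remain equivalent in every genus. In this range \eqref{hyp} amounts to $h^0(L)\geq2$, which is automatic for $g\geq2$.

\begin{corollary}\label{large}
Suppose that $\deg L>2g-2$ and $h^0(L)\geq2$. Every persistent reduction of a $G$-bundle $E$ contains the Harder--Narasimhan reduction. The following are equivalent:
\begin{enumerate}
\item[(i)] $E$ admits a semistable Higgs field;
\item[(ii)] $E$ admits a stable Higgs field;
\item[(iii)] a general Higgs field on $E$ has no proper invariant reduction.
\end{enumerate}
If $E$ is a vector bundle and $L=K(D)$ with $D$ effective and nonzero, they are also equivalent to:
\begin{enumerate}
\item[(iv)] $\Hom(F,(E/F)\otimes L)\neq0$ for every proper nonzero step $F$ of the Harder--Narasimhan filtration of $E$.
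\end{enumerate}
In this last case, the conditions hold for every indecomposable $E$.
\end{corollary}

\begin{proof}
Let $\fg_E^{\geq0}$ and $\fg_E^{>0}$ be the parts of nonnegative and positive slope in the Harder--Narasimhan filtration of $\fg_E$. The Harder--Narasimhan reduction has adjoint bundle $\fg_E^{\geq0}$, with nilradical $\fg_E^{>0}$, and each of its nontrivial dominant characters has positive degree \cite[\S10]{AB}, \cite{BH}.

A section of $\fg_E\otimes M(x)$ is a map $M^{-1}(-x)\to\fg_E$ from a line bundle of degree $\deg L-2g+1\geq0$. If this degree is positive, the image lies in $\fg_E^{>0}$. If it is zero, then $g\geq1$, and the line bundles $M^{-1}(-x)$ are pairwise nonisomorphic. Only finitely many of them can map nontrivially to the semistable bundle $\fg_E^{\geq0}/\fg_E^{>0}$ of degree zero. So in both cases $S_x\subseteq\fg_{E,x}^{>0}$ for general $x$, and hence $U_x\supseteq\fg_{E,x}^{\geq0}$. This proves the first assertion. It follows that a proper persistent reduction destabilizes every Higgs field, and (i)--(iii) are equivalent by Theorem \ref{main}.

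Now let $M=\CO(-D)$, and let $F$ be a persistent subbundle with quotient $Q$. The map $\Ext^1(Q,F(-D))\to\Ext^1(Q,F)$ is onto. By Corollary \ref{vb}(c), we can write $e=ue-ev$ with endomorphisms $u$ and $v$ that vanish on $D$. These are nilpotent, so the operator $e'\mapsto ue'-e'v$ is nilpotent, and $e=0$. Thus $F$ is a direct summand. Applying Corollary \ref{vb}(c) again gives $\Ext^1(Q,F\otimes M)=0$, or equivalently $\Hom(F,Q\otimes L)=0$. Conversely, this vanishing makes $F$ persistent. The remaining assertions follow.
\end{proof}

On $\PP^1$ take $L=\CO(t)$ with $t\geq1$. For $E=\bigoplus\CO(m_i)$, condition (iv) reads $m_i\leq m_{i+1}+t$, and $t=2$ gives \cite[Theorem 6.1]{R1}. For the $G$-bundle defined by a dominant cocharacter $\nu$, the adjoint bundle splits into root line bundles and a trivial summand. The maximal parabolic reduction attached to a simple root $\alpha$ is persistent exactly when $\alpha(\nu)>t$. With $t=2$ this gives the criterion of \cite{BGHR}.

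\section{The canonical twist}

Let $g\geq2$ and $L=K$, so that $M=\CO$. Corollary \ref{vb}(c) now says that $F$ is persistent if and only if its extension class has an open orbit. We obtain the following extension of Hitchin's classification to all ranks.

\begin{corollary}\label{canonical}
A vector bundle $E$ underlies a stable (respectively, semistable) Higgs bundle if and only if $\mu(F)<\mu(E)$ (respectively, $\leq$) for every exact sequence of nonzero vector bundles
\[0\to F\to E\to Q\to0\]
whose class has a dense orbit in $\Ext^1(Q,F)$ under $\Aut F\times\Aut Q$.
\end{corollary}

In rank $2$, these are the sequences with $\Ext^1(Q,F)=0$ and the nonsplit sequences with $\dim\Ext^1(Q,F)=1$. In higher rank a persistent subbundle need not have large slope. The next result gives the exact ranks in which conditions (i)--(iii) of Corollary \ref{large} remain equivalent.

\begin{proposition}\label{threshold}
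Let $X$ be any curve of genus $g\geq2$, and let $L=K$.
\begin{enumerate}
\item[(a)] In rank $r\leq g$, every bundle with a stable Higgs field has a Higgs field with integral spectral curve. In every rank $r>g$, there is a stable bundle none of whose Higgs fields has an integral spectral curve.
\item[(b)] In rank $r<g$, every bundle with a semistable Higgs field has a stable one. In every rank $r\geq g$, there is a semistable bundle with no stable Higgs field.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be a proper nonzero persistent subbundle, with quotient $Q$ and class $e$. Choose a stable quotient $p:F\to F''$ of least slope and a stable subbundle $i:Q'\to Q$ of greatest slope. Counting Jordan--H\"older factors gives $\dim\Hom(F,F'')\leq\rk F$ and $\dim\Hom(Q',Q)\leq\rk Q$. Since $\Ext^1(Q,F)\to\Ext^1(Q',F'')$ is onto, Corollary \ref{vb}(c) shows that
\[\Hom(F,F'')\oplus\Hom(Q',Q)\to\Ext^1(Q',F''),\qquad(a,b)\mapsto aei-peb,\]
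is onto. Its kernel contains $(p,i)$. By Riemann--Roch,
\[r-1\geq\dim\Ext^1(Q',F'')\geq\rk Q'\cdot\rk F''\cdot\bigl(g-1+\mu(Q')-\mu(F'')\bigr).\]
If $r\leq g$, this forces $\mu(F'')\geq\mu(Q')$, and hence $\mu(F)\geq\mu(E)$. If $r<g$, both inequalities are strict. The first halves of (a) and (b) now follow from Corollary \ref{vb}.

The examples are extensions of the kind studied in \cite{BGN}. Let $Q$ be a nontrivial line bundle of degree $d\geq0$, and put $k=h^1(Q^{-1})=g-1+d$. Form the extension
\[0\to\CO^{\oplus k}\to E\to Q\to0\]
whose components are a basis of $H^1(Q^{-1})$. Then $E$ has rank $g+d$ and $H^0(E^*)=0$. By Corollary \ref{vb}(c), the subbundle $\CO^{\oplus k}$ is persistent.

Suppose that $d\geq1$, so that $0<\mu(E)<1$. We check that $E$ is stable. A subbundle $E'$ contained in $\CO^{\oplus k}$ has $\mu(E')\leq0$. For any other proper subbundle $E'$, the quotient $E''=E/E'$ is generically generated by global sections. If $j=\rk E''$, then $E''^*$ is a subsheaf of $\CO^{\oplus j}$ of colength $\deg E''$. Thus $0=h^0(E''^*)\geq j-\deg E''$, and $\mu(E'')\geq1>\mu(E)$. This completes (a).

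Suppose that $d=0$ and $r\geq g$. Then $E\oplus\CO^{\oplus(r-g)}$ is semistable of degree zero. Its subbundle $\CO^{\oplus(r-1)}$ has degree zero and is persistent by Corollary \ref{vb}(c). This completes (b).
\end{proof}

\section{Twists of small degree}\label{SecSmall}

The criterion of Theorem \ref{main} makes sense for any $L$, but it is false without some hypothesis.

\begin{proposition}
If either inequality in \eqref{hyp} is weakened to $h^0\geq1$, there are examples of vector bundles with no proper nonzero persistent subbundle and no stable Higgs field.
\end{proposition}

\begin{proof}
First let $g=1$ and $\deg L=1$, so that $h^0(L)=1$ and $h^0(L^2K^{-1})=2$. The Higgs fields on $\CO\oplus\CO$ are the constant matrices multiplied by one fixed section of $L$. They have no common invariant line, but each has an invariant line subbundle of degree zero.

Next let $X$ be hyperelliptic of genus $g\geq14$. Let $L$ be the hyperelliptic line bundle twisted by $g-3$ distinct Weierstrass points. Then $L^2=K$, so that $h^0(L^2K^{-1})=1$, and $h^0(L)=2$. We construct a bundle of rank $3$ with no proper nonzero persistent subbundle and no semistable Higgs field. The construction uses a residue argument in the manner of Mumford \cite{Mu}.

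Suppose that a bundle $A$ of rank $2$ has a nonzero trace-free Higgs field $\psi$. Choose a point $x$ and a line $\Lambda\subset A_x$ not preserved by $\psi(x)$. Let $A'\subset A$ be the subsheaf of sections whose value at $x$ lies in $\Lambda$. Take a local coordinate $w$ centred at $x$ and a local basis of $A$ whose first vector spans $\Lambda$. In this basis, a trace-free Higgs field on $A'$ has the form
\[\psi'=\begin{pmatrix}a&b/w\\ wc&-a\end{pmatrix}\]
with $a,b,c$ regular. The form $\tr(\psi\psi')\in H^0(K(x))$ has zero residue, and the lower left entry of $\psi(x)$ is nonzero. So $b(x)=0$. The trace-free Higgs fields on $A'$ are therefore exactly those on $A$ that preserve $\Lambda$, and the dimension of the space of such fields has dropped by one.

For $L\oplus L$ this dimension is $6$. After six steps we obtain a subsheaf $A\subset L\oplus L$ of colength $6$ on which every Higgs field is scalar. The bundle $A^*\otimes L$ contains $\CO^{\oplus2}$. The bundle $A\otimes L$ contains $K(-D)^{\oplus2}$ for an effective divisor $D$ of degree $6<g$. So both are generically generated by global sections.

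Put $E=A\oplus\CO$, which has slope $(2g-8)/3$. Its Higgs fields are
\[\phi=\begin{pmatrix}\omega\cdot1_A&\beta\\ \eta&\omega'\end{pmatrix},\]
with $\omega,\omega'\in H^0(L)$, $\beta\in H^0(A\otimes L)$ and $\eta\in H^0(A^*\otimes L)$. At a general point, the off-diagonal blocks generate the full matrix algebra. So $E$ has no proper nonzero persistent subbundle. However, $\ker\eta\subseteq A$ is $\phi$-invariant. It is either $A$, of slope $g-4$, or a line bundle of degree at least $\deg A-\deg L=g-7$. Since $g\geq14$, its slope exceeds $(2g-8)/3$. Thus every Higgs field on $E$ is unstable.
\end{proof}

These examples show that the two constants in \eqref{hyp} are best possible. They do not show that the criterion fails for each individual line bundle violating \eqref{hyp}, and we leave open the determination of all $L$ for which it holds.

\end{document}
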